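\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\Ga}{\mathbb G_a}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Kb}{\overline K}
\newcommand{\Ks}{K^{\mathrm{sep}}}
\newcommand{\st}{{}^*\!}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\Tay}{\mathsf T}
\newcommand{\lau}{(\!(\tau^{-1})\!)}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
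\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Rational points on covers of Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G09, 12E25, 14G05, 37P55}
\keywords{Drinfeld modules, Hilbert irreducibility, Lang--Vojta conjecture, Artin--Schreier covers}

\begin{abstract}
Let $\phi$ be a Drinfeld $A$-module of generic characteristic over a finite separable extension $K$ of the fraction field of $A$, and let $\Gamma\subset K^g$ be a finitely generated submodule. We show that a cover of $\Ga^g$ with a dense set of $K$-points above $\Gamma$ is dominated by a translate of an isogeny. The cover may be ramified, \'etale or inseparable. This is the Drinfeld module form of the Lang--Vojta conjecture for covers of tori. We deduce a description of the points of $\Gamma$ that lift to a finite cover, and a strong form of Hilbert's irreducibility theorem along $\Gamma$.
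\end{abstract}

\maketitle

\section{Introduction}

The arithmetic of a Drinfeld module over a global function field runs parallel to that of a torus or an abelian variety over a number field. A basic question about such a group $G$ is the following: given a cover $\pi\colon Y\to G$ and a finitely generated group $\Gamma$ of rational points, which points of $\Gamma$ lift to rational points of $Y$? If $\pi$ is an isogeny, a subgroup of finite index lifts. The conjectures of Lang and Vojta predict that, up to translation and birational equivalence, no other cover has a Zariski dense set of such lifts.

Over number fields, Zannier \cite{Zan} and Corvaja, Demeio, Javanpeykar, Lombardo and Zannier \cite{CDJLZ} proved Hilbert irreducibility theorems in this setting. They produce a coset of finite index whose points do not lift. Non-density is much harder, already for the cover $y^2=1+x_1+x_2$ of $\mathbb G_m^2$; see \cite[\S1]{Zan}. Over function fields of characteristic zero, non-density results are known for covers of tori \cite{CZ,GNSW} and of abelian varieties \cite{XY,Gao}. For Drinfeld modules, the published work that we know concerns subvarieties. Denis \cite{Den} formulated the Mordell--Lang conjecture for them, Ghioca \cite{Ghi} proved cases over fields of higher transcendence degree, and Ghioca and Tucker \cite{GT} proved cases for cyclic submodules over global fields. We settle the problem for covers over global fields, which play the role of number fields in this analogy.

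Let $F$ be a global function field of characteristic $p$, let $\infty$ be a place of $F$, and let $A$ be the ring of functions regular away from $\infty$. Let $K/F$ be a finite separable extension, and let $\phi\colon a\mapsto\phi_a$ be a Drinfeld $A$-module over $K$, of any rank, whose structure map $A\to K$ is the inclusion. Then $A$ acts diagonally on $\Ga^g$. An \emph{algebraic submodule} is a geometrically integral $K$-subgroup of $\Ga^g$ that is stable under $A$. Fix a finitely generated $A$-submodule $\Gamma\subset K^g$.

\begin{thmA}[Covers with dense rational points, Theorem \ref{thm.dense}]
Let $Y$ be an integral $K$-variety and let $\pi\colon Y\to\Ga^g$ be generically finite onto its image. Suppose that the points $y\in Y(K)$ with $\pi(y)\in\Gamma$ are Zariski dense in $Y$. Then there are an algebraic submodule $H$, a point $\gamma\in\Gamma$, a nonzero $a\in A$ and a dominant rational map $\psi\colon H\dashrightarrow Y$ over $K$ such that $\pi\circ\psi=\gamma+\phi_a$.
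\end{thmA}

When $\pi$ is an immersion, this is the conclusion of Denis's conjecture for $\Gamma$. For covers there is a difficulty with no counterpart for tori over number fields. Affine space in characteristic $p$ has many \'etale covers, such as $y^p-y=x_1x_2$, so it is not enough to rule out ramification. Even a cover by an algebraic group need not be dominated by any $\phi_a$. Theorem A handles all these cases, and this lets us describe the whole set of points that lift.

\begin{thmB}[The points that lift, Theorem \ref{thm.lift}]
If $\pi\colon Y\to\Ga^g$ is a finite $K$-morphism, then $\Gamma\cap\pi(Y(K))$ is a finite union of cosets of submodules of $\Gamma$. For $a\in A$ and $x\in K^g$, the set $\{n\ge0:\phi_a^n(x)\in\pi(Y(K))\}$ is a finite union of arithmetic progressions and singletons.
\end{thmB}

The second assertion is a characteristic $p$ case of the arithmetic dynamical Mordell--Lang problem. Cahn, Jones and Spear \cite[\S1]{CJS} raised this problem for varieties of any dimension in characteristic zero.

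The proof uses the fact that extracting $p$-th roots divides heights by $p$. We first show that a large point of $\Gamma$ is close, in height, to a linear combination of Frobenius powers of fixed points. An equidistribution argument then bounds the heights of the Taylor coefficients of any algebraic function with an integral value at that point. Cartier operators contract this bound to zero on a finite-dimensional space, which forces the function to come from Artin--Schreier equations. Zywina's open image theorem at $\infty$ \cite{Zyw} is used in the equidistribution step, and again to show that these equations come from torsion points.

Theorem A also gives an irreducibility theorem. Its hypothesis is the analogue of the pull-back condition of \cite{Zan}. Its conclusion holds outside a proper closed subset, and not only on a coset of finite index.

\begin{thmC}[Hilbert irreducibility, Theorem \ref{thm.hilbert}]
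Let $f\in K[X_1,\dots,X_g,T]$ be such that $f(\phi_a(X),T)$ is irreducible in $\Kb(X)[T]$ for all nonzero $a\in A$. Then $f(\gamma,T)$ is irreducible over $K$ for all $\gamma\in\Gamma$ outside finitely many translates of proper algebraic submodules. If $p\nmid\deg_Tf$, it suffices to check the hypothesis for $a=1$.
\end{thmC}

\begin{remark}
Theorem A needs both assumptions on $K$ and $\phi$. If $\phi$ and $\Gamma$ are defined over $F$ and $K=F^{1/p}$, every point of $\Gamma\subset F$ lifts to $y^p=x$. If $p$ is odd and $\phi_t(x)=x^p$, which is a module of special characteristic, the orbit of a square lifts to $y^2=x$.
\end{remark}

Finally, here is a concrete consequence, modeled on Pisot's $d$-th root conjecture for linear recurrences.

\begin{proposition}[Perfect powers]\label{prop.powers}
Let $f\in K(X_1,\dots,X_g)$ and $m\ge2$. If the points $\gamma\in\Gamma$ for which $f(\gamma)$ is an $m$-th power in $K$ are Zariski dense in $\Ga^g$, then $f$ is an $m$-th power in $K(X_1,\dots,X_g)$.
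\end{proposition}

\section{Preliminaries}

\begin{convention}
We write $\tau$ for the $p$-th power map and $\FF$ for the algebraic closure of $\FF_p$. In Sections 2 and 3 we assume that $\End_{\Kb}(\phi)=\phi(A)$. This assumption is removed in Section 4.
\end{convention}

\subsection{Drinfeld modules at infinity}

For a perfect field $k$, let $k\lau$ be the skew field of series $E=\sum_{i\le n}e_i\tau^i$, with $\tau e=e^p\tau$. It is complete for $|E|=p^{\deg E}$. It contains the ring $k\{\tau\}$ of additive polynomials and its skew field of fractions $k(\tau)$.

We recall a construction of Drinfeld and J.-K.~Yu \cite{Yu}, following \cite[\S1.2 and \S2]{Zyw}. The map $\phi$ extends to an embedding $F_\infty\to\Kb\lau$. The centralizer $\cD$ of $\phi(A)$ in $\Kb\lau$ is a division algebra with center $\phi(F_\infty)$. Let $t\in A$ be nonconstant, and write $\phi_t=\sum_{i=0}^\ell a_i\tau^i$ with $a_0=t$ and $a_\ell\ne0$. There is a series
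\begin{equation}\label{eq.C}
C=\sum_{j\ge0}c_j\tau^{-j}\quad\text{with}\quad c_j\in\Ks,\quad c_0\ne0,\quad \phi_tC=C\tau^\ell .
\end{equation}
Let $W_K$ be the group of $\omega\in\Aut(\Kb/K)$ that act on $\FF$ as an integral power $\tau^{n(\omega)}$. Then
\[
\rho(\omega)=\omega(C)\,\tau^{n(\omega)}C^{-1}
\]
defines a homomorphism $\rho\colon W_K\to\cD^\times$, independent of $t$ and $C$. (In \cite{Zyw} the Frobenius is that of the constant field of $F$. This gives the same $\cD$, whose elements commute with the constants.)

\begin{theorem}[{\cite[Theorem 1.1]{Zyw}}]
If $\End_{\Kb}(\phi)=\phi(A)$, then $\rho(W_K)$ is an open subgroup of finite index in $\cD^\times$.
\end{theorem}

From now on we fix $t\in A$ such that
\begin{equation}\label{eq.t}
K/\FF_p(t)\text{ is separable}\qquad\text{and}\qquad\phi_t\in\rho(W_K).
\end{equation}
One can take $t=t_0^m+t_0$, where $t_0\in A$ is separating and $m$ is sufficiently divisible. Put $B=C^{-1}$. The centralizer of $\tau^\ell$ in any $k\lau$ lies in $\FF\lau$, so $\iota(\alpha)=B\phi_\alpha C$ lies in $\FF\lau$ for $\alpha\in F_\infty$.

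\begin{lemma}\label{lem.cent}
Let $k\supset\Kb$ be algebraically closed.
\begin{enumerate}
\item A left subspace of $k\lau^d$ that is stable under right multiplication by $\rho(W_K)$ has a basis with entries in $\phi(F_\infty)$.
\item A left subspace of $k(\tau)^d$ that is stable under right multiplication by $\phi_t$ has a basis with entries in $\phi(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose a subspace is stable under right multiplication by $\delta$, and let $r$ belong to its reduced echelon basis. Comparing pivot entries gives $r\delta=\delta r$. Let $e$ be an entry of $r$.

In case (1), $e$ commutes with $\phi_t$, so it lies in $C\,\FF\lau B\subset\Kb\lau$. It commutes with a neighborhood of $1$ in $\cD$, hence with all of $\cD$. So it lies in the center of $\cD$.

In case (2), note that a nonzero Laurent polynomial in $\tau$ commuting with $\phi_t$ has lowest term of degree $0$, because $t^{p^j}\ne t$ for $j\ne0$. These Laurent polynomials therefore form a commutative subring of $k\{\tau\}$ containing $\phi(A)$. This ring is $\End_k(\phi)=\End_{\Kb}(\phi)=\phi(A)$. Now $\{L\in k\{\tau\}:Le\in k\{\tau\}\}$ is a nonzero left ideal $k\{\tau\}Q$, stable under right multiplication by $\phi_t$. The finite set of zeros of $Q$ is thus stable under $\phi_t$, and is killed by some $\phi_a\neq0$. Hence $\tau^n\phi_a\in k\{\tau\}Q$ for some $n$. So $\phi_ae$ is a Laurent polynomial commuting with $\phi_t$, and $e\in\phi(F)$.
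\end{proof}

\subsection{Derivatives}

For $u\in\Kb^m$ let $h(u)=\sum_v\log^+\max_i|u_i|_v$ be the absolute height of $(1:u)$. Let $D^j$ be the Hasse derivatives of $\Ks$ with respect to $t$, and put $D=D^1$. Thus $\Tay(u)=\sum_jD^j(u)\varepsilon^j$ is the ring homomorphism $\Ks\to\Ks[[\varepsilon]]$ that lifts the identity and sends $t$ to $t+\varepsilon$.

Fix $J\ge0$ and a finite separable extension $K'/K$. For each place $v$ of $K'$ there is $c_v\ge0$ such that $\Tay(O_v)\subset O_v[\varpi^{-c_v}\varepsilon]$ modulo $\varepsilon^{J+1}$, where $\varpi$ is a uniformizer. For almost all $v$ one can take $c_v=0$. Writing $u$ as a unit times a power of $\varpi$, we get $v(D^ju)\ge v(u)-j(c_v+1)$ for $j\le J$. Consequently
\begin{align}
h(u,Du,\dots,D^Ju)&\le(J+1)h(u)+O(1)&&\text{for }u\in K',\label{eq.der1}\\
h(u,Du,\dots,D^Ju)&\le h(u)+O(1)&&\text{for }u\in O_S,\label{eq.der2}
\end{align}
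where $O_S\subset K$ is any fixed ring of $S$-integers. The error terms do not depend on $u$.

\subsection{Heights on an ultrapower}\label{ss.ultra}

Fix a nonprincipal ultrafilter on $\mathbb N$, and write $\st X$ for the ultrapower of $X$. Limits in $n$, and the phrase ``for most $n$'', refer to this ultrafilter. The extension $\st K/K$ is regular. The maps $D^j$ act termwise on $\st(\Ks)$.

Suppose given integers $\nu_n\ge0$ with $\nu_n\to\infty$, and put $Q_n=p^{\ell\nu_n}$. For a tuple $u=(u_n)$ in $\st\Kb$, set
\[
\|u\|=\lim_nh(u_n)/Q_n\in[0,\infty].
\]
The elements with $\|u\|<\infty$ form an algebraically closed field $\Omega$. Those with $\|u\|=0$ form an algebraically closed subfield $k\supset\Kb$. This is a globally valued field in the sense of Ben Yaacov and Hrushovski \cite{BDHS}. We need only the following form of Weil's height machine.

\begin{lemma}\label{lem.machine}
Let $Z$ be an integral projective $k$-variety with a $k$-embedding $k(Z)\subset\Omega$. There is a linear form $\mathfrak h$ on $N^1(Z)_{\mathbb R}$, nonnegative on big classes, with the following property. If $(1:u)\colon Z\to\PP^m$ is a morphism, then $\mathfrak h$ takes the value $\|u\|$ on the pullback of $\mathcal O(1)$.
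\end{lemma}

\begin{proof}
A tuple of nonzero sections of a line bundle has a projective height, defined by dividing by one entry and applying $\|\cdot\|$. By the product formula, the choice of entry does not matter. Suppose $s$ generates the bundle and $r$ is any such tuple. Each $r_j$ satisfies a homogeneous integral equation over $k[s]$, so the height of $r$ is at most that of $s$. We obtain a well-defined additive function on globally generated bundles, which extends to $\operatorname{Pic}Z$. The same inequality shows that it is nonnegative on effective divisors. It is then nonnegative on ample classes, so it vanishes on numerically trivial ones.
\end{proof}

We combine this with Siu's criterion \cite[Theorem 2.2.15]{Laz}, which holds in any characteristic. It says that if $L,M$ are nef classes on an integral projective variety of dimension $n$ and $L^n>nL^{n-1}M$, then $L-M$ is big.

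The function $\|\cdot\|$ is a norm on the group $\Omega/k$. Let $\widehat\Omega$ be the completion. For a Laurent polynomial $E$ in $\tau$ over $k$, the ultrametric inequality at each place gives $\|Eu\|\le|E|\,\|u\|$. Hence $\widehat\Omega$ is a normed left vector space over
\[
\cE=k\lau,\qquad\text{with }\|Eu\|=|E|\,\|u\|.
\]

Let $\Fr\colon\Kb\to\Omega$ be the embedding $u\mapsto(u^{Q_n})_n$. Put $P_0=\Fr(\Kb)$ and $\eta=\Fr(t)$. As $\|\eta\|=h(t)>0$, the element $\eta$ is transcendental over $k$. So $k$ and $P_0$ are linearly disjoint over $\FF$. Let $P$ be the algebraic closure of $k(\eta)$ in $\Omega$. By Lemma \ref{lem.machine} for curves, $\|\cdot\|$ restricts on $P$ to a multiple of the usual function field height with constant field $k$. The closure $\widehat P$ of $P/k$ in $\widehat\Omega$ is an $\cE$-subspace. We call $w\in\Omega^n$ \emph{approximable} if its entries have their classes in $\widehat P$.

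\subsection{Approximable points}

The first lemma rests on a simple case of Zhang's inequality between the height of a variety and the heights of its points \cite{Zha}.

\begin{lemma}\label{lem.additive}
Let $w\in\Omega^n$ be approximable and algebraically dependent over $P$. Then $L(w)\in P$ for some nonzero additive polynomial $L\in k[X_1,\dots,X_n]$.
\end{lemma}

\begin{proof}
Passing to a minimal dependent subtuple, we may assume that $w$ is a generic point of a hypersurface $V=\{f=0\}$ over $P$. Here $f$ is irreducible of degree $\delta$, and one of its coefficients of top degree is $1$.

Let $W\in P^n$ and $f_W=f(X+W)$. Choose a smooth projective curve $\mathcal C$ over $k$ such that $k(\mathcal C)\subset P$ contains the coefficients of $f_W$. The closure $Z$ of $\{f_W=0\}$ in $\mathcal C\times\PP^n$ has class $\delta H+\|f_W\|\Phi$. Here $H$ is the hyperplane class, $\Phi$ is the multiple of the fiber class with $\mathfrak h(\Phi)=1$, and $\|f_W\|$ is the height of the tuple of coefficients. The point $w-W$ embeds $k(Z)$ in $\Omega$. By Siu's criterion, $H-\beta\Phi$ is big on $Z$ whenever $0\le n\delta\beta<\|f_W\|$. Thus $\|f_W\|\le n\delta\|w-W\|$.

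It follows that the coefficients of $f(X+w)=f_W(X+w-W)$ have height at most $(n+1)\delta\|w-W\|$. This bound can be made arbitrarily small, so $f_0=f(X+w)$ lies in $k[X]$. As $w$ is generic, $f(X+w')=f_0$ for all $w'\in V(P)$. So $V_0=\{f_0=0\}$ equals $V-w'$ for all $w'\in V(P)$, and is therefore a subgroup of $\Ga^n$. Being proper and defined over $k$, it is killed by a nonzero additive polynomial $L$ over $k$. Then $L(w)=L(w')\in P$.
\end{proof}

The second lemma is an equidistribution statement. Its proof is the variational argument of Szpiro, Ullmo and Zhang \cite{SUZ}, in the form given by Yuan \cite{Yuan}. Let $s=(s_1,\dots,s_n)$ be indeterminates. We extend $\|\cdot\|$ from $P$ to $\overline{P(s)}$ as a function field height with constant field $k(s)$.

\begin{lemma}\label{lem.equi}
Let $w\in\Omega^n$ be approximable and algebraically independent over $P$. Let $E\subset\Omega$ be a finite extension of $k(w)$, and let $f$ be a finite tuple in $E$. For each $W\in P^n$ choose a $k$-embedding $j_W\colon E\to\overline{P(s)}$ with $j_W(w)=W+s$. Then $\|j_W(f)\|\to\|f\|$ as $\|w-W\|\to0$.
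\end{lemma}

\begin{proof}
Fix a projective model $Y$ of $E/k$ on which $(1:w)$ and $(1:f)$ are morphisms. Given $W$, choose a curve $\mathcal C$ as above with $W\in k(\mathcal C)^n$. The compositum $k(\mathcal C)E$ is the function field of $\mathcal C\times Y$. Let $Z$ be the closure of the graph of $(1:w-W)\colon\mathcal C\times Y\dashrightarrow\PP^n$. On $Z$, let $L$ and $M$ be the pullbacks of the hyperplane classes under $(1:w-W)$ and $(1:f)$, and let $\Phi$ be as before. These classes are nef, and
\[
L^{n+1}=0,\quad\Phi^2=0,\quad\mathfrak h(L)=\|w-W\|,\quad\mathfrak h(M)=\|f\|,\quad\mathfrak h(\Phi)=1.
\]
Put $b=L^n\Phi>0$ and $m=L^nM/b$. Computing degrees on the generic fiber of $Z\to\PP^n$ shows that $m=\|j_W(f)\|$.

A general fiber of $Z\to\mathcal C$ is $Y$, and on it $(1:w-W)$ differs from $(1:w)$ by a linear automorphism. So there is $\kappa$, independent of $W$, with $L^{n-i}M^i\Phi\le\kappa^ib$ for all $i$. For small $\delta>0$ and $\beta\ge0$ we get
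\begin{align*}
(L+\delta M)^{n+1}&\ge(n+1)\delta mb, & (L+\delta M)^n\Phi&\le(1+\kappa\delta)^nb,\\
(L+\beta\Phi)^{n+1}&=(n+1)\beta b, & (L+\beta\Phi)^nM&\le(m+n\kappa\beta)b.
\end{align*}
By Siu's criterion, $L+\delta M-\beta\Phi$ is big if $\beta<\delta m(1+\kappa\delta)^{-n}$. Likewise $L+\beta\Phi-\delta M$ is big if $\beta>\delta m/(1-n\kappa\delta)$. Applying $\mathfrak h$ gives
\[
(1-n\kappa\delta)\Big(\|f\|-\frac{\|w-W\|}{\delta}\Big)\le m\le(1+\kappa\delta)^n\Big(\|f\|+\frac{\|w-W\|}{\delta}\Big).
\]
Let $\|w-W\|\to0$ and then $\delta\to0$.
\end{proof}

\subsection{Algebraic functions with bounded Taylor coefficients}

For $r\in\{0,\dots,p-1\}^d$, the $r$-th Cartier operator sends $\sum_Ib_Is^I$ to $\sum_Ib_{pI+r}^{1/p}s^I$. We use Christol's theorem in the form due to Sharif and Woodcock \cite{SW} and Harase \cite{Har}. It states that an algebraic power series in $s_1,\dots,s_d$ over a perfect field lies in a finite-dimensional vector space that is stable under the Cartier operators.

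Let $x\in\Omega^d$ be algebraically independent over $k$, and let $y\in\Omega$ be separable algebraic over $k(x)$. Let $\Theta\colon k(x,y)\to k(x,y)[[s]]$ be the $k$-homomorphism that lifts the identity and sends $x$ to $x+s$. We write $\Theta(u)=\sum_I\partial^I(u)s^I$.

\begin{lemma}\label{lem.taylor}
If $\sup_I\|\partial^Iy\|<\infty$, then $k(x,y)=k(x,y_1,\dots,y_m)$, where each $y_j^p-y_j$ is a linear form in $x$ over $k$.
\end{lemma}

\begin{proof}
We first show that the $\partial^Iy$ span a finite-dimensional $k$-vector space. Let $c$ be the supremum in the statement. Let $V_e\subset\Omega[[s]]$ be the $\Omega$-span of the series obtained from $\Theta(y)$ by applying at least $e$ Cartier operators. These spaces are finite-dimensional and decreasing, so $V_e$ is a fixed space $V$ for all large $e$. Put $b=\dim V$. Choose $b$ coefficient functionals forming a basis of the dual of $V$, and let $g_1,\dots,g_b\in V$ be the dual basis.

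For every large $e$, the space $V$ also has a basis of series whose coefficients all have height at most $cp^{-e}$. By Cramer's rule, each coefficient of $g_i$ has height at most $2b^2cp^{-e}$. Hence $g_i\in k[[s]]$. For one large $e$, the series $\Theta(y)$ is an $\Omega$-linear combination of the finitely many series $s^rg_i^{p^e}$ with $r\in\{0,\dots,p^e-1\}^d$. This proves the assertion.

Let $v=(v_1,\dots,v_N)$ be a $k$-basis of the span of $1$, the $x_i$ and the $\partial^Iy$. Then $\Theta(v)=M(s)v$, where $M(s)\in\GL_N(k[[s]])$ satisfies $M(s+s')=M(s)M(s')$. The Zariski closure $H$ of the point $M(s)$ over $k$ is therefore a smooth connected commutative subgroup of $\GL_N$. As $\Theta$ is a homomorphism, $H$ preserves the locus $Y\subset\mathbb A^N$ of $v$, whose function field is $k(x,y)$. The map $x\colon Y\to\mathbb A^d$ is equivariant for a homomorphism $\chi\colon H\to\Ga^d$ with $\chi(M(s))=s$.

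Since $\chi$ is surjective, every orbit in $Y$ has dimension $d$, so $H$ acts transitively. Since $H$ is commutative and $Y$ spans $\mathbb A^N$, the stabilizer schemes are trivial. Choosing a point over $x=0$ thus identifies $Y\to\mathbb A^d$ with $\chi$, which is a separable isogeny. The connected group $pH$ lies in $\ker\chi$, so it is trivial. Hence $H$ is a vector group \cite[Chapter VII]{Ser}. Each homomorphism $\ker\chi\to\FF_p$ extends to an additive function $y_j$ on $H$. These functions generate $k(x,y)$ over $k(x)$, and $y_j^p-y_j$ is an additive polynomial in $x$. As $k$ is perfect, we can make it linear by adding an additive polynomial in $x$ to $y_j$.
\end{proof}

\section{Algebraic functions at unbounded points of a submodule}

For a tuple $x$ in $\st K$, let $\Ks\langle x\rangle$ be the field generated over $\Ks$ by the coordinates of all solutions $u$ of the equations $\phi_a(u)=x$ with $0\ne a\in A$. The following theorem implies the results of the introduction.

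\begin{theorem}\label{thm.core}
Let $\Gamma\subset K$ be a finitely generated submodule. Let $x_1,\dots,x_g\in\st\Gamma$ be $A$-linearly independent modulo $\Gamma$. Then:
\begin{enumerate}
\item The $2g$ elements $x_i$, $Dx_i$ are algebraically independent over $K$.
\item Every $y\in\st K$ that is algebraic over $K(x)$ lies in $\Ks\langle x\rangle$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $g$. For $g=0$ the theorem holds because $\st K/K$ is regular. The inductive argument has five steps.

\subsubsection*{Step 1: Separating the largest coordinates}

Represent $x$ by a sequence of tuples. By Northcott's theorem their heights tend to infinity. So we can choose the $\nu_n$ of \S\ref{ss.ultra} such that $0<\|x\|<\infty$. The $A$-linear relations among the $x_i$ in $\Omega/k$ then form a module of rank $g-d$, with $d\ge1$.

It is enough to prove the theorem for the image of $x$ under a matrix over $A$ with nonzero determinant. After such a change we rename the tuple as $(x,z)$, where
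\[
x=(x_1,\dots,x_d)\text{ is $A$-linearly independent in }\Omega/k,\qquad z\in k^{g-d}.
\]
By induction, the theorem holds for $z$.

Let $k_0$ be the separable closure of $K(z)$. Then $\Ks\subset k_0\subset k\cap\st(\Ks)$. All Hasse derivatives of elements of $k_0$ lie in $k$. For $K(z)$ this follows from \eqref{eq.der1}, and it extends to $k_0$ by Hensel's lemma. We apply $D^j$ coefficientwise to series in $\cE$ with coefficients in $k_0$.

\subsubsection*{Step 2: Approximation by Frobenius powers}

\begin{claim}\label{clm.approx}
Let $u\in\st\Gamma\cap\Omega$. Then $Bu$ lies in the closure of $P_0$ in $\widehat\Omega$. Moreover,
\begin{equation}\label{eq.jets}
D^j(L(u))=D^j(LC)\,Bu\quad\text{in }\widehat\Omega
\end{equation}
for all $L\in k_0\{\tau\}$ and $j\ge0$. In particular, every $D^ju$ is approximable.
\end{claim}

\begin{proof}[Proof of Claim \ref{clm.approx}]
Fix integers $m,N\ge1$. The letter $c$ denotes constants independent of $m$, $N$ and $n$. For a Laurent polynomial $E$ in $\tau$, we write $|E|_v$ and $h(E)$ for the size and height of its tuple of coefficients. At each place,
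\begin{equation}\label{eq.local}
\log^+|\phi_t^i(b)|_v\le p^{\ell i}\big(\log^+|b|_v+\log^+|\phi_t|_v\big).
\end{equation}
Put $\mu=\nu_n-m$. Using a finite set $\Delta$ of representatives for $\Gamma/\phi_t(\Gamma)$, write
\[
u_n=\phi_t^\mu(b_n)+r_n,\qquad b_n\in\Gamma,\quad r_n\in\textstyle\sum_{i<\mu}\phi_t^i(\Delta).
\]
By \eqref{eq.local}, $h(r_n)\le cp^{\ell\mu}$. The canonical height of $\phi_t$ differs from $h$ by a bounded function, so $h(b_n)\le cp^{\ell m}$ for most $n$. By Northcott's theorem, $b_n$ is a fixed element $b$ for most $n$.

Let $B_N$ be the sum of the terms of $B$ of degree greater than $-N$. Since $B\phi_t=\tau^\ell B$, the Laurent polynomial $E_N=B_N\phi_t-\tau^\ell B_N$ has degree at most $\ell-N$. We have
\[
B_N\phi_t^\mu(b)-\tau^{\ell\mu}B_N(b)=\sum_{i<\mu}\tau^{\ell(\mu-1-i)}E_N\phi_t^i(b).
\]
By \eqref{eq.local} and the ultrametric inequality, the right side has height at most
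\[
p^{\ell\mu}\big(h(E_N)+p^{-N}(h(b)+h(\phi_t))\big).
\]
Dividing by $Q_n$, and adding the contributions of $r_n$ and $B-B_N$, we find
\[
\big\|Bu-\Fr(\tau^{-\ell m}B_N(b))\big\|\le c(p^{-N}+p^{-\ell m})+p^{-\ell m}h(E_N).
\]
Choosing first $N$ and then $m$ large proves the first assertion.

Next let $\zeta\in P_0$, let $C_N$ be a truncation of $C$, and put $u'=C_N(\zeta)$. Choose a finite separable extension $K'/K$ containing the coefficients of $C_N$ and a $p$-power of $\Fr^{-1}(\zeta)$. Then $\zeta$ is a $p^e$-th power in $\st K'$ for every $e$. Hence $u'\in\st K'$ and $D^ju'=(D^jC_N)(\zeta)$. By \eqref{eq.der1},
\[
\|D^ju-D^ju'\|\le(j+1)\|u-u'\|.
\]
Letting $\zeta\to Bu$ and $N\to\infty$ gives \eqref{eq.jets} for $L=1$. The general case follows from the Leibniz rule.
\end{proof}

\begin{claim}\label{clm.sigma}
For each $\delta\in\rho(W_K)$ there is a $k$-automorphism $\sigma_\delta$ of $P$ with $\sigma_\delta(\eta)=\tau^{\deg\delta}(\eta)$. It induces an $\cE$-linear automorphism of $\widehat P$ such that $\sigma_\delta(u)=\delta u$ for all $u\in\st\Gamma\cap\Omega$.
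\end{claim}

\begin{proof}[Proof of Claim \ref{clm.sigma}]
Write $\delta=\rho(\omega)^{-1}$ and $n=n(\omega)=-\deg\delta$. Acting termwise, $\omega$ preserves $\|\cdot\|$ and $P_0$, and fixes $\st K$. The automorphism $\tau^{-n}\omega$ of $P_0$ is the identity on $\FF$. By linear disjointness it extends to a $k$-automorphism $\sigma_\delta$ of $P$. This multiplies heights by a constant, so it induces a continuous $\cE$-linear automorphism of $\widehat P$. On the closure of $P_0$ it agrees with $\tau^{-n}\omega$. By Claim \ref{clm.approx},
\[
\sigma_\delta(u)=C\sigma_\delta(Bu)=C\tau^{-n}\omega(B)u=\delta u.\qedhere
\]
\end{proof}

\subsubsection*{Step 3: Independence of the derivatives}

\begin{claim}\label{clm.indep}
The elements $D^jx_i$, for $1\le i\le d$ and $j\ge0$, are algebraically independent over $P$.
\end{claim}

\begin{proof}[Proof of Claim \ref{clm.indep}]
Consider additive polynomials over $k$ in variables $X_{ij}$. The \emph{order} of such a polynomial is the largest $j$ that occurs in it. Let $\cR$ be the space of those whose value at $X_{ij}=D^jx_i$ lies in $P$. By Lemma \ref{lem.additive} and Claim \ref{clm.approx}, we must show that $\cR=0$.

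The derivative $D^j(\phi_t(u))$ is an additive polynomial in $u,Du,\dots,D^ju$. Substituting these polynomials for the variables defines a $k$-linear operator $\mathsf S$. Explicitly, with $X_{i,-1}=0$,
\begin{equation}\label{eq.S}
\mathsf S(X_{ij})=tX_{ij}+X_{i,j-1}+(\text{terms of degree at least $p$ and order at most }j/p).
\end{equation}
By \eqref{eq.t} we may take $\sigma=\sigma_{\phi_t}$ in Claim \ref{clm.sigma}. Then \eqref{eq.jets} gives $\sigma(D^jx_i)=D^j(\phi_t(x_i))$ in $\widehat P$. Since $\sigma$ preserves $P/k$, the space $\cR$ is stable under $\mathsf S$.

Suppose first that $\cR$ has a nonzero element of order $0$. The elements of order $0$ form a left submodule of $k\{\tau\}^d$, stable under right multiplication by $\phi_t$. It is saturated because $P$ is algebraically closed. By Lemma \ref{lem.cent}(2), some nontrivial $A$-linear combination $u$ of the $x_i$ lies in $P$. By Step 1, $u\notin k$. Now
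\[
\sigma(\eta)=\eta^{p^\ell},\qquad\sigma(u)\in\phi_t(u)+k.
\]
So $\sigma$ maps the field $E=k(\eta,u)$, of transcendence degree one, into itself. Inseparable degrees are multiplicative in towers. Computed through $k(\eta)$, the inseparable degree of $E/\sigma(E)$ is $p^\ell$. Computed through $k(u)$ it is $1$, since $\phi_t$ is separable. This is a contradiction.

By \eqref{eq.S}, for $j\ge1$ the operator $\mathsf S$ multiplies $X_{ij}^{p^e}$ by $t^{p^e}$ modulo terms of lower order. So each element of $\cR$ is sent to order $0$, and hence to $0$, by a nonzero polynomial in $\mathsf S$. If $\cR\ne0$, it therefore contains an eigenvector $L$, of some order $j\ge1$. Let $p^e$ be the lowest degree of a monomial of $L$. Looking at \eqref{eq.S} in degree $p^e$, we see that the eigenvalue is $t^{p^e}$, and that all monomials of $L$ of degree $p^e$ have order $0$. Looking at order $j$, we see that all monomials of $L$ of order $j$ have degree $p^e$. This is again a contradiction.
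\end{proof}

Since $z$ and $Dz$ have entries in $k$, assertion (1) follows from Claim \ref{clm.indep} and the induction hypothesis.

\subsubsection*{Step 4: Reduction to Artin--Schreier equations}

Let $y\in\st K$ be algebraic over $K(x,z)$, and put $E=K(x,z,y)$. The derivation $D\colon E\to\st K$ sends $t$, $x_i$, $z_i$ to elements that are linearly independent over $E$, by (1). So their differentials are linearly independent, and $(t,x,z)$ is a separating transcendence basis of $E/\FF_p$.

Choose $S$ with $\Gamma\subset O_S$. Multiplying $y$ by a nonzero element of $O_S[x,z]$, we may assume that $y$ is integral over this ring. Then $y\in\st O_S$.

\begin{claim}\label{clm.AS}
We have $k_0(x,y)=k_0(x,y_1,\dots,y_m)$, where each $y'\in\{y_1,\dots,y_m\}$ satisfies
\begin{equation}\label{eq.AS}
y'^p-y'=\sum_{i=1}^dL_i(x_i)\ \text{ with }L_i\in k_0\{\tau\},\qquad\sup_j\|D^jy'\|<\infty.
\end{equation}
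\end{claim}

\begin{proof}[Proof of Claim \ref{clm.AS}]
Fix $J$ and let $w=(x,Dx,\dots,D^Jx)$. This tuple is approximable and algebraically independent over $P$. The series $\Tay(y)$ is obtained from the Taylor expansion of $y$ in the variables $(t,x,z)$ by substituting the increments $\varepsilon$, $\Tay(x)-x$ and $\Tay(z)-z$. Give $D^ix$ the weight $i$. Then $D^jy$ is a polynomial of weight at most $j$ in $Dx,\dots,D^jx$ over $k(x,y)$. For $|I|=j$, the coefficient of $(Dx)^I$ in it is $\partial^Iy$.

Apply an embedding $j_W$ of $k(w,y)$ as in Lemma \ref{lem.equi}. Write $s=(s^{(0)},\dots,s^{(J)})$ for the corresponding blocks of indeterminates. The field $j_W(k(x,y))$ is algebraic over $P(s^{(0)})$. So $j_W(D^jy)$ is a polynomial in $s^{(1)},\dots,s^{(J)}$ over $\overline{P(s^{(0)})}$. Translation by $W$ does not change the terms of top weight, so each $j_W(\partial^Iy)$ with $|I|=j$ is one of its coefficients. By Gauss's lemma, a tuple of such polynomials has the same height as the tuple of all their coefficients. Hence
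\[
\|(j_W\partial^Iy)_{|I|\le J}\|\le\|(j_WD^jy)_{j\le J}\|.
\]
Lemma \ref{lem.equi} and \eqref{eq.der2} now give
\[
\|(\partial^Iy)_{|I|\le J}\|\le\|(D^jy)_{j\le J}\|\le\|y\|.
\]
As $J$ is arbitrary, Lemma \ref{lem.taylor} applies. So $k(x,y)=k(x,y_1,\dots,y_m)$, with each $y_j^p-y_j$ a linear form in $x$ over $k$.

Since $k_0$ is separably closed, $k(x)$ is linearly disjoint from the separable closure of $k_0(x)$ over $k_0(x)$. Thus $\Aut(k/k_0)$ acts on $k(x,y)$, fixing $x$ and $y$. It permutes the linear forms that can be written as $u^p-u$ with $u\in k(x,y)$. By Artin--Schreier theory there are finitely many of these, so their coefficients are purely inseparable over $k_0$. Replacing the $y_j$ by $p$-powers, we obtain equations as in \eqref{eq.AS}. By linear disjointness, $k_0(x,y)=k_0(x,y_1,\dots,y_m)$.

It remains to bound the derivatives. Choose a finite Galois extension $k'/K(z)$ such that $y'\in k'E$ and $L_i\in k'\{\tau\}$. Choose a basis $(b_r)$ of $k'/(k'\cap E)$, with trace-dual basis $(b_r^\vee)$. Then $y'=\sum b_ru_r$, where $u_r=\Tr_{k'E/E}(b_r^\vee y')\in E$ is integral over $K(z)[x]$. After rescaling the $b_r$ by elements of $K(z)$, the $u_r$ are integral over $O_S[x,z]$ and so lie in $\st O_S$. The derivatives of the $b_r$ lie in $k$. The Leibniz rule and \eqref{eq.der2} give $\|D^jy'\|\le\sum_r\|u_r\|$.
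\end{proof}

\subsubsection*{Step 5: The equations come from torsion}

Fix one equation \eqref{eq.AS}, and a finite separable extension $k'/K(z)$ with $L_i\in k'\{\tau\}$. The group
\[
M=k'\{\tau\}/(\tau-1)k'\{\tau\}
\]
is a right $A$-module through $\phi$. We will show that the $L_i$ are torsion in $M$. The map $\sum\mu_i\tau^i\mapsto\sum\mu_i^{1/p^i}$ identifies $M$ with the perfect closure of $k'$. There $t$ acts by
\[
\mu*t=\sum_{i=0}^\ell(a_i\mu)^{1/p^i}.
\]
This is the adjoint of $\phi$, studied in \cite{Poo}.

Let $\mathfrak m=\bigcup_e\varepsilon^{1/p^e}k[[\varepsilon^{1/p^e}]]$, with its $\varepsilon$-adic order $\ord$. The rule $f\cdot\sum e_i\tau^i=\sum(e_if)^{1/p^i}$ makes $\mathfrak m$ a right vector space over $\FF\lau$, normed by $1/\ord$. Through $\iota$ it is a normed $F_\infty$-vector space. For a series $U=\sum u_i\tau^i\in\cE$ with coefficients in $k_0$, put
\[
\Lambda(U)=\sum_i\big(\Tay(u_i)-u_i\big)^{1/p^i}\in\mathfrak m.
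\]
The map $\Lambda$ is continuous and right $\FF\lau$-linear, and $\Lambda(\tau U)=\Lambda(U)$. So $\lambda(L)=\Lambda(LC)$ defines an $A$-linear map $\lambda\colon M\to\mathfrak m$.

\begin{claim}\label{clm.finite}
Only finitely many $\mu\in M$ satisfy $\ord\lambda(\mu)>p^{2\ell}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{clm.finite}]
By induction, the entries of $Dz$ are algebraically independent over $k'$. So if $b\in k'$ and $Db=0$, all partial derivatives of $b$ with respect to $(t,z)$ vanish, and $b\in k'^p$.

Write $\mu=b^{1/p^e}$ with $b\in k'$ and $e\ge0$ minimal. The coefficient of $\varepsilon^{1/p^e}$ in $\lambda(\mu)$ is $D(bc_0^{p^e})^{1/p^e}$. If $e\ge1$ it is nonzero. Also $c_0=a_\ell c_0^{p^\ell}$ by \eqref{eq.C}. Hence $\ord\lambda(\mu)>1$ implies $a_\ell\mu\in k'^p$.

The action of $t$ divides $\ord$ by $p^\ell$. So if $\ord\lambda(\mu)>p^\ell$, both $a_\ell\mu$ and $a_\ell(\mu*t)$ lie in $k'^p$. Let $\partial$ be the derivation of $k'$ with $\partial t=1$ and $\partial z=0$. Applying it to these two elements gives
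\begin{equation}\label{eq.riccati}
a_\ell\mu=-\partial(a_\ell\nu),\qquad\text{where }\nu=\mu*t-t\mu=\sum_{i=1}^\ell(a_i\mu)^{1/p^i}\in k'.
\end{equation}

Now assume $\ord\lambda(\mu)>p^{2\ell}$, so that the above applies to both $\mu$ and $\mu*t$. Let $v$ be a prime divisor on a fixed normal projective model of $k'/\FF_p$, and suppose that $\mu$ has a pole of order $n>0$ along $v$. By \eqref{eq.riccati}, $n\le n/p+c_v$ with $c_v$ independent of $\mu$. So $n$ is bounded in terms of $v$.

For all but finitely many $v$, the $a_i$ are regular, the elements $a_\ell$, $t$ and $t-1$ are units, and $\partial$ preserves $O_v$. We show that $\mu$ has no pole along such a $v$. Otherwise $p\mid n$ and $n\le n/p+1$, so $p=n=2$. Let $\varpi$ be a uniformizer, and let $\mu_0\ne0$ and $\nu_0$ be the residues of $\varpi^2\mu$ and $\varpi\nu$. In the residue field, \eqref{eq.riccati} gives $\mu_0=\nu_0\,\partial\varpi$ and $\nu_0^2=a_1\mu_0$. Thus $\mu_0=a_1(\partial\varpi)^2$. The same argument for $\mu*t$ gives $t\mu_0=a_1(\partial\varpi)^2$. This is impossible, as $t-1$ is a unit.

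So $\mu$ lies in a fixed Riemann--Roch space, which is a finite set.
\end{proof}

By Claim \ref{clm.finite}, the kernel of $\lambda$ is finite, hence torsion, and $\lambda(M)$ is discrete in $\mathfrak m$. A discrete $A$-submodule of an $r$-dimensional $F_\infty$-vector space has rank at most $r$ \cite[\S4.6]{Goss}. So elements of $\lambda(M)$ that are linearly independent over $F$ remain so over $F_\infty$.

\begin{claim}\label{clm.torsion}
We have $\lambda(L_i)=0$ for all $i$.
\end{claim}

\begin{proof}[Proof of Claim \ref{clm.torsion}]
By Claim \ref{clm.sigma}, the space of $\cE$-linear relations among $x_1,\dots,x_d$ in $\widehat\Omega$ is stable under right multiplication by $\rho(W_K)$. By Lemma \ref{lem.cent}(1), we can renumber so that $x_1,\dots,x_b$ are $\cE$-linearly independent and
\begin{equation}\label{eq.alpha}
x_i=\sum_{r\le b}\phi_{\alpha_{ir}}x_r\quad\text{in }\widehat\Omega,\qquad\alpha_{ir}\in F_\infty.
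\end{equation}
Put $U_r=\sum_iL_iC\iota(\alpha_{ir})$ and $f=\sum_iL_i(x_i)$. For every $e\ge 1$ we have $y'=y'^{p^e}-f-f^p-\dots-f^{p^{e-1}}$. So for $j\ge1$, formula \eqref{eq.jets} gives
\[
-D^jy'=\sum_{e\ge0}D^j(f^{p^e})=\sum_{r\le b}\Big(\sum_{e\ge0}D^j(\tau^eU_r)\Big)Bx_r\quad\text{in }\widehat\Omega,
\]
where the sums over $e$ are finite.

The left side is bounded as $j$ varies. The $Bx_r$ are $\cE$-linearly independent, and all norms on a finite-dimensional $\cE$-vector space are equivalent. Hence the series in parentheses have bounded degree. Choose $n$ larger than this bound and than the degrees of the $U_r$. The coefficient of $\tau^n$ in $\sum_eD^j(\tau^eU_r)$ is the coefficient of $\varepsilon^j$ in $\Lambda(U_r)^{p^n}\in\varepsilon k[[\varepsilon]]$. It vanishes for all $j\ge1$. Therefore
\[
0=\Lambda(U_r)=\sum_i\lambda(L_i)\,\alpha_{ir}\qquad\text{for all }r\le b.
\]

Choose an $F$-basis $(f_l)$ of the span of the $\lambda(L_i)$ from among these elements. Write $\lambda(L_i)=\sum_lf_l\beta_{li}$ with $\beta_{li}\in F$. The $f_l$ are independent over $F_\infty$, so $\sum_i\beta_{li}\alpha_{ir}=0$ for all $l$ and $r$. By \eqref{eq.alpha}, $\sum_i\phi_{\beta_{li}}x_i=0$ in $\widehat\Omega$. By Step 1, all $\beta_{li}$ vanish.
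\end{proof}

We can now finish the proof of (2). For each of the equations of Claim \ref{clm.AS}, the $L_i$ are torsion in $M$. So there is one nonzero $a\in A$ such that, for each equation, $L_i\phi_a=(\tau-1)N_i$ with $N_i\in k_0\{\tau\}$. If $\phi_a(u)=x$, then $y'-\sum_iN_i(u_i)\in\FF_p$. Hence $y\in k_0(u)$.

Since $\Gamma/\phi_a(\Gamma)$ is finite, we can write $x=\gamma+\phi_a(x')$ with $\gamma\in\Gamma^d$ and $x'\in(\st\Gamma)^d$. The entries of $u-x'$ lie in $\Ks$, so $y\in k_0(x')$. Put $k_1=k_0\cap\st K$. The group $\Gal(k_0\,\st K/\st K)=\Gal(k_0/k_1)$ fixes $y$ and $x'$, so $y\in k_1(x')$. By induction $k_1\subset\Ks\langle z\rangle$. Thus $y\in\Ks\langle x,z\rangle$, and Theorem \ref{thm.core} is proved.
\end{proof}

\section{Proof of main results}

We return to the notation of the introduction. Thus $\phi$ may have extra endomorphisms, and $\Gamma\subset K^g$. We begin by extending Theorem \ref{thm.core} to this situation.

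\begin{proposition}\label{prop.general}
Let $x\in\st\Gamma$. The locus of $x$ over $K$ is a translate of an algebraic submodule by a point of $\Gamma$. Every element of $\st K$ that is algebraic over $K(x)$ lies in $\Ks\langle x\rangle$.
\end{proposition}

\begin{proof}
We use the following standard facts \cite[\S4.7]{Goss}. The ring $\End_{\Kb}(\phi)$ is an order in a finite extension $F'/F$ with one place above $\infty$. Over a finite separable extension $K'/K$ there is an isogeny $\theta\colon\phi\to\phi'$ such that $\End_{K'}(\phi')=\End_{\Kb}(\phi')$ is the maximal order $A'$ of $F'$. Then $\phi'$ is a Drinfeld $A'$-module, and its structure map embeds $F'$ in $K'$. The extension $K'/F'$ is separable, so Theorem \ref{thm.core} applies to $\phi'$.

Let $\Gamma'\subset K'$ be the $A'$-module generated by the coordinates of the points of $\theta(\Gamma)$. Choose a maximal set of coordinates of $\theta(x)$ that is $A'$-linearly independent modulo $\Gamma'$, and let $d$ be its size. The coordinates of $x$ are algebraic over the field that this set generates over $K'$. By Theorem \ref{thm.core}(1), the locus of $x$ has dimension $d$.

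The linear relations modulo $\Gamma'$ confine $\theta(x)$ to a translate of a $d$-dimensional $A$-stable algebraic subgroup over $\Kb$. The same then holds for $x$. So the locus of $x$ over $\Kb$ is a translate of the reduced identity component $H$ of such a subgroup. The locus over $K$ is geometrically integral, as $\st K/K$ is regular. It contains the terms $x_n\in\Gamma$ of a sequence representing $x$, for most $n$. Hence $H$ is defined over $K$, which proves the first assertion.

Every nonzero element of $A'$ divides a nonzero element of $A$, and $\theta\phi_a=\phi'_a\theta$. So the division points of $\theta(x)$ for $\phi'$ have coordinates in $\Ks\langle x\rangle$. The second assertion now follows from Theorem \ref{thm.core}(2).
\end{proof}

\begin{theorem}\label{thm.dense}
Let $Y$ be an integral $K$-variety and let $\pi\colon Y\to\Ga^g$ be generically finite onto its image. If $Y(K)\cap\pi^{-1}(\Gamma)$ is Zariski dense in $Y$, then $\pi\circ\psi=\gamma+\phi_a$ for some algebraic submodule $H$, some $\gamma\in\Gamma$, some nonzero $a\in A$ and some dominant rational map $\psi\colon H\dashrightarrow Y$ over $K$.
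\end{theorem}

\begin{proof}
As $Y$ has only countably many closed subsets, there is a sequence in $Y(K)\cap\pi^{-1}(\Gamma)$ with finitely many terms in each proper one. It defines a generic point $y\in Y(\st K)$. Put $x=\pi(y)\in\st\Gamma$. Then $K(y)\subset\st K$ is a finite extension of $K(x)$.

By Proposition \ref{prop.general} and the finiteness of $\Gamma/\phi_a(\Gamma)$, there are $a\ne0$, $\gamma\in\Gamma$ and $x'\in\st\Gamma$ with
\[
x=\gamma+\phi_a(x')\qquad\text{and}\qquad K(y)\subset\Ks(x').
\]
By the same proposition, after translating $x'$ by a point of $\Gamma$ and changing $\gamma$, the locus of $x'$ is an algebraic submodule $H$. Since $\st K$ and $\Ks$ are linearly disjoint over $K$, we have $K(y)\subset K(x')=K(H)$. This inclusion defines $\psi$.
\end{proof}

\begin{theorem}\label{thm.lift}
If $\pi\colon Y\to\Ga^g$ is a finite $K$-morphism, then $\Gamma\cap\pi(Y(K))$ is a finite union of cosets of submodules of $\Gamma$. For $a\in A$ and $x\in K^g$, the set $\{n\ge0:\phi_a^n(x)\in\pi(Y(K))\}$ is a finite union of arithmetic progressions and singletons.
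\end{theorem}

\begin{proof}
We use induction on $\dim Y$. Passing to the components of the closure of $Y(K)\cap\pi^{-1}(\Gamma)$, we may assume that $Y$ is integral and that this set is dense. The normalization of $Y$ is an isomorphism outside a closed subset of smaller dimension. So we may also assume that $Y$ is normal.

Write $\pi\circ\psi=\gamma+\phi_b$ with $\psi\colon H\dashrightarrow Y$ as in Theorem \ref{thm.dense}. The differential of $\phi_b$ is multiplication by $b$, so $\phi_b\colon H\to H$ is an \'etale isogeny. Now $Y$ is the normalization of $\gamma+H$ in a subfield of $K(H)$. By Galois theory, $Y=H/N$ for a $K$-subgroup $N$ of the kernel of $\phi_b$. Thus $H$ acts on $Y$ over $K$, and $\pi(u\cdot y)=\pi(y)+\phi_b(u)$. It follows that $\Gamma\cap\pi(Y(K))$ is a subset of $\gamma+(\Gamma\cap H(K))$ that is stable under translation by $\phi_b(\Gamma\cap H(K))$. The latter submodule has finite index in $\Gamma\cap H(K)$, which proves the first assertion.

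For the second, let $\Gamma$ be generated by $x$, and consider one coset of a submodule $\Gamma_1$. If the orbit of $x$ meets this coset twice, then $x$ is preperiodic for $\phi_a$ on $\Gamma/\Gamma_1$. The set of times at which the orbit meets the coset is then an arithmetic progression.
\end{proof}

\begin{theorem}\label{thm.hilbert}
Let $f\in K[X_1,\dots,X_g,T]$ be such that $f(\phi_a(X),T)$ is irreducible in $\Kb(X)[T]$ for all nonzero $a\in A$. Then $f(\gamma,T)$ is irreducible over $K$ for all $\gamma\in\Gamma$ outside finitely many translates of proper algebraic submodules. If $p\nmid\deg_Tf$, it suffices to check the hypothesis for $a=1$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm.dense} for immersions, the closure of any subset of $\Gamma$ is a finite union of translates of algebraic submodules. So we only have to show that the exceptional points are not dense in $\Ga^g$.

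Suppose they are dense. Let $U$ be the open set where the leading coefficient of $f$ in $T$ is nonzero. The monic factors of $f$ of degrees strictly between $0$ and $\deg_Tf$ are parametrized by a scheme finite over $U$. Some component $Y$ of the closure of its $K$-points above $\Gamma$ dominates $U$. Apply Theorem \ref{thm.dense} to $Y$. Then $H=\Ga^g$, and $\psi$ gives a proper factor of $f(\gamma+\phi_a(X),T)$ over $K(X)$. After translating $X$ by a point of $\phi_a^{-1}(\gamma)$, this contradicts the hypothesis.

Finally, $\Kb(X)/\Kb(\phi_a(X))$ is Galois, and its group is a $p$-group. An irreducible polynomial splits over this extension into conjugate factors. Their number is a power of $p$ that divides the degree. This gives the last assertion.
\end{proof}

It remains to prove the statement on perfect powers.

\begin{proof}[Proof of Proposition \ref{prop.powers}]
We may assume $f\ne0$. Consider the scheme $T^m=f(X)$ over the open set where $f$ is regular. Some component of the closure of its $K$-points above $\Gamma$ dominates $\Ga^g$. By Theorem \ref{thm.dense}, $f(\gamma+\phi_a(X))=r(X)^m$ for some $r\in K(X)$. For $u$ in the kernel of $\phi_a$ on $\Kb^g$, the quotient $r(X+u)/r(X)$ is a root of unity. This defines a homomorphism from a $p$-group to $\Kb^\times$, which must be trivial. Hence $r\in K(\phi_a(X))$, and $f$ is an $m$-th power in $K(X)$.
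\end{proof}

\end{document}
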